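\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fin}{f_{\mathrm{in}}}

\begin{document}

\title[The Fokker-Planck equation from a renewal equation]{A short justification
of the Fokker-Planck equation of the integrate-and-fire model based on an
explicit renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang, Zhang and Zhou proved that the density of an Ornstein--Uhlenbeck
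process with firing and reset is a classical solution of a Fokker-Planck
equation whose boundary flux re-enters at an interior point. We give a short
proof of their theorem from the strong Markov property and the Gaussian kernel
on the whole line. Because the process puts no mass above the threshold, the
expected number of firings solves a renewal equation with explicit data, which
shows that it is smooth. One integration by parts in time then gives the
equation, the flux at the threshold and the jump condition at the reset point.
No Dirichlet Green function and no parabolic regularity theory is used.
\end{abstract}

\maketitle

\section{Introduction}

The noisy leaky integrate-and-fire model describes a neuron by its membrane
potential, and it underlies many mean-field models of neural networks
\cite{BH,CCP,CR,HPRS}. The potential diffuses until it reaches a firing voltage,
and it is then restarted from a lower reset voltage. With the parameters of
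\cite{LWZZ}, these voltages are $1$ and $0$, and the diffusion is an
Ornstein--Uhlenbeck (O-U) process:
\begin{equation}\label{sde}
dX_t=-X_t\,dt+\sqrt2\,dB_t\ \text{ between firings},\qquad
X_t=0\ \text{ if }X_{t-}=1 .
\end{equation}
Let $\nu$ be the law of $X_0$ and put $I=(-\infty,0)\cup(0,1)$. The mass that
leaves through $1$ comes back at $0$, so the density of $X_t$ should satisfy,
for $t>0$,
\begin{equation}\label{pde}
\left\{
\begin{aligned}
&f_t=(xf)_x+f_{xx},\qquad x\in I,\\
&f(0^-,t)=f(0^+,t),\qquad f_x(0^-,t)-f_x(0^+,t)=-f_x(1^-,t),\\
&f(-\infty,t)=f(1,t)=0,
\end{aligned}
\right.
\end{equation}
with initial datum $\nu$. The flux $-f_x(1^-,t)$ is the mean firing rate.

Return processes of this kind, and a weak form of their forward equation, go back
to Feller \cite{Feller}. For nonlinear versions of the model, Carrillo,
Gonz\'alez, Gualdani and Schonbek \cite{CGGS} constructed classical solutions of
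the PDE from differentiable data, and Delarue, Inglis, Rubenthaler and Tanr\'e
\cite{DIRT} constructed stochastic solutions whose expected firing count is
$C^1$. Liu, Wang, Zhang and Zhou \cite{LWZZ} proved that the density of
\eqref{sde} solves \eqref{pde} classically. They split the density according to
the number of firings. The first term is controlled by the Dirichlet Green
function estimates of \cite{GM}, and a moving boundary problem shows that its
flux is $C^1$ up to $t=0$. The jump condition is then checked term by term, and
the series is summed. This method is also used in \cite{LWXZZ}, and it is the one
presented in the survey \cite[Section 1.8.2]{CR}.

Our strategy is to stay on the whole line and to treat all firings at once,
through their expected number $m(t)$ up to time $t$. There are three steps.
\begin{enumerate}
\item The law of $X_t$ is that of the free O-U process, corrected by a source
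$dm$ at $0$ and a sink $dm$ at $1$. This needs no regularity of $m$.
\item Since this law has no mass on $[1,\infty)$, we get $m=2q+m*\rho$, where $q$
is an explicit smooth function and $\rho$ is an explicit probability measure.
Hence $m$ is smooth.
\item An integration by parts in time gives
\[
f_x+xf=-\partial_t\prob(X_t>x)-m'(t)\ind_{(0,1)}(x).
\]
The $x$-derivative of this identity is the PDE, its limit at $1$ identifies the
firing rate with $m'$, and its jump at $0$ is the reset condition.
\end{enumerate}

The ingredients have well-known precedents. The source and sink representation
is used for classical solutions of the PDE in \cite{CGGS}, after a change of
variables, and with the O-U kernel in \cite[(5.2)]{Bh}. In both works an equation
for the firing rate is obtained by differentiating in space at the threshold. For
a single passage time, step (1) is the decomposition behind Fortet's equation
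\cite{Fortet}. The idea of integrating it over the half line beyond the barrier,
so as to reach a Volterra equation of the second kind, comes from the first
passage literature; see Ricciardi, Sacerdote and Sato \cite{RSS}. Lehmann
\cite{Lehmann} and Peskir \cite{Peskir} use such integral equations to study the
regularity of passage time laws. The jump in step (3) is an instance of the
classical jump relation for heat potentials. What we add is to apply the half
line argument to the total firing count, before any density is known to exist.
Smoothness in time then comes first, and it reduces the analysis at $0$ and $1$
to calculus.

The argument relies on the explicit, time-homogeneous Gaussian kernel and, like
\cite{LWZZ}, covers only the linear model. Section \ref{sec:pre} states the
results, constructs the process and carries out step (1). Section
\ref{sec:renewal} contains steps (2) and (3) and the proofs of the theorems. The
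constant $C$ may change from line to line.

\section{Preliminaries and Main Results}\label{sec:pre}

\subsection{Main Results}

Throughout, $\nu$ is a probability measure with compact support in $(-\infty,1)$.
We fix $L\ge1$ and $\ep\in(0,1]$ such that $\nu([-L,1-\ep])=1$. The process $X_t$,
its firing times $T_1<T_2<\cdots$ and the number $n_t$ of firings up to time $t$
are defined in Section \ref{sec:construction}. We put $m(t)=\E n_t$ for $t\ge0$
and $m(t)=0$ for $t<0$.

The main theorem of \cite{LWZZ}, Theorem 1 there, is contained in the case
$\nu=\delta_0$ of the following statement.

\begin{theorem}\label{thm:main}
For every $t>0$, $X_t$ has a density $f(\cdot,t)$, and the following hold.
\begin{itemize}
\item[(i)] $m\in C^\infty(\R)$, each $T_n$ has a smooth density $f_{T_n}$, and
$N:=m'$ satisfies
\[
N(t)=-f_x(1^-,t)=\sum_{n\ge1}f_{T_n}(t),\qquad t>0 .
\]
In particular the firing rate extends continuously to $t=0$.
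\item[(ii)] $f$ is continuous on $(-\infty,1]\times(0,\infty)$.
\item[(iii)] $f$ is $C^\infty$ on $I\times(0,\infty)$.
\item[(iv)] The limits $f_x(0^-,t)$ and $f_x(0^+,t)$ exist for $t>0$.
\item[(v)] For $t>0$, $f(x,t)$ and $f_x(x,t)$ tend to $0$ as $x\to-\infty$.
\item[(vi)] $f$ satisfies \eqref{pde} for $t>0$, and for every
$\varphi\in C_b(-\infty,1)$,
\[
\lim_{t\to0^+}\int_{-\infty}^1\varphi(x)f(x,t)\,dx=\int\varphi\,d\nu .
\]
\end{itemize}
\end{theorem}

The next two results describe the dependence on the starting point and the
behavior at $t=0$. We write $f^y$ and $N^y$ when $\nu=\delta_y$.

\begin{corollary}\label{cor:y}
Fix $\ep\in(0,1]$. As $y$ ranges over $(-\infty,1-\ep]$, the functions $N^y$ are
equicontinuous at each $t\ge0$, the functions $f^y$ at each point of the region
in \textup{(ii)}, and their derivatives of any fixed order at each point of the
region in \textup{(iii)}. The limits in \textup{(v)} and \textup{(vi)} are
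uniform for $y\in[-L,1-\ep]$, for every $L$, but in general not for
$y\in(-\infty,1-\ep]$.
\end{corollary}

\begin{theorem}\label{thm:data}
Suppose that $\nu$ has a density $\fin\in C_c(-\infty,1)$. Then
$f=\int f^y\,\nu(dy)$, and $f(\cdot,t)\to\fin$ uniformly and in $L^2$ as
$t\to0^+$. In particular $f$ extends continuously to
$(-\infty,1]\times[0,\infty)$. The derivatives $f_x$ and $f_{xx}$ both extend
continuously to $I\times[0,\infty)$ if and only if $\fin\in C^2(I)$.
\end{theorem}

\begin{remark}
These two results correspond to Corollary 2.1 and Theorem 2 of \cite{LWZZ} (we
refer to the arXiv version), with two necessary corrections. There, uniformity of
the limits in (v) and (vi) is asserted for all $y\le1-\ep$; we give
counterexamples in the proof of Corollary \ref{cor:y}. Also, Theorem 2 there
includes $t=0$ in its assertions on $f_x$, $f_{xx}$ and $f_x(0^\pm,t)$, which is
possible only if $\fin$ itself has those derivatives. Neither point affects the
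main theorem. The Dirichlet conditions at $t=0$, also listed in \cite{LWZZ},
concern only the datum, which vanishes near $1$ and near $-\infty$.
\end{remark}

\subsection{Construction of the Process}\label{sec:construction}

We first fix some renewal notation. If $g$ is a locally bounded Borel function
vanishing on $(-\infty,0)$ and $U$ is a locally finite measure on $[0,\infty)$,
let $(g*U)(t)=\int g(t-s)\,U(ds)$. Let $C^\infty_+$ be the space of functions in
$C^\infty(\R)$ that vanish on $(-\infty,0]$. Differentiation under the integral
shows that
\begin{equation}\label{smooth}
g\in C^\infty_+\quad\Longrightarrow\quad
g*U\in C^\infty_+\ \text{ and }\ (g*U)^{(j)}=g^{(j)}*U .
\end{equation}
For a probability measure $\lambda$ on $(0,\infty)$, the renewal measure
$U_\lambda=\sum_{k\ge0}\lambda^{*k}$ is locally finite, because
$\lambda^{*k}([0,t])\le e^t\big(\int e^{-s}\lambda(ds)\big)^k$. Since
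$U_\lambda=\delta_0+\lambda*U_\lambda$,
\begin{equation}\label{inverse}
g-g*\lambda=h\quad\Longleftrightarrow\quad g=h*U_\lambda .
\end{equation}

The process is constructed as in \cite{LWZZ}. Take independent O-U processes
$Y^{(1)},Y^{(2)},\dots$ on $\R$, where $Y^{(1)}_0$ has law $\nu$ and
$Y^{(k)}_0=0$ for $k\ge2$. The first time $\tau_k$ at which $Y^{(k)}$ hits $1$ is
positive by continuity and a.s.\ finite by recurrence. Put $T_0=0$,
$T_k=\tau_1+\dots+\tau_k$, and
\begin{equation}\label{def}
(X_t,n_t)=\big(Y^{(k)}_{t-T_{k-1}},\,k-1\big)\qquad\text{for }T_{k-1}\le t<T_k .
\end{equation}
If $\mu$ is the law of $\tau_2$ and $F_{T_k}(t)=\prob(T_k\le t)$, then
\begin{equation}\label{count}
F_{T_k}=F_{T_1}*\mu^{*(k-1)},\qquad m=\sum_{k\ge1}F_{T_k}=F_{T_1}*U_\mu<\infty .
\end{equation}
In particular $T_k\to\infty$ a.s., so \eqref{def} defines a right-continuous
process with $X_t<1$ for all $t\ge0$.

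\subsection{Properties of the Process and the Free Kernel}

Let $P_t$ be the semigroup of the O-U process on $\R$, with no barrier.

\begin{proposition}\label{prop:duhamel}
For every bounded Borel function $\varphi$ on $\R$ and every $t>0$,
\begin{equation}\label{duhamel}
\E\varphi(X_t)=\int P_t\varphi\,d\nu
+\int_{[0,t]}\big[P_{t-s}\varphi(0)-P_{t-s}\varphi(1)\big]\,dm(s).
\end{equation}
\end{proposition}

\begin{proof}
Each $Y^{(k)}$ keeps running after it hits $1$, so \eqref{def} can be written as
\[
\varphi(X_t)=\sum_{k\ge1:\ T_{k-1}\le t}\varphi\big(Y^{(k)}_{t-T_{k-1}}\big)
-\sum_{k\ge1:\ T_k\le t}\varphi\big(Y^{(k)}_{t-T_{k-1}}\big).
\]
Condition on $T_{k-1}$, which is independent of $Y^{(k)}$. The $k$th term of the
first sum has expectation $\int P_t\varphi\,d\nu$ if $k=1$, and
$\E[P_{t-T_{k-1}}\varphi(0);\,T_{k-1}\le t]$ if $k\ge2$. By the strong Markov
property of $Y^{(k)}$ at $\tau_k$, the $k$th term of the second sum has
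expectation $\E[P_{t-T_k}\varphi(1);\,T_k\le t]$. We may sum over $k$ because
$m(t)<\infty$, and the laws of $T_1,T_2,\dots$ add up to $dm$.
\end{proof}

For $t>0$, the density and the upper tail of the O-U process started at $y$ are
\[
p_y(x,t)=\frac{r}{\sqrt{2\pi}}\,e^{-z^2/2},\qquad
Q_y(x,t)=\frac1{\sqrt{2\pi}}\int_z^\infty e^{-w^2/2}\,dw,
\]
where
\[
r=r(t)=(1-e^{-2t})^{-1/2},\qquad z=r\,(x-e^{-t}y).
\]
The function $r$ decreases from $\infty$ to $1$ and is integrable near $0$. We
write $p_\nu$ and $Q_\nu$ for the averages of $p_y$ and $Q_y$ against $\nu(dy)$.

\begin{lemma}\label{lem:gauss}
We have
\begin{equation}\label{free}
\partial_xQ_y=-p_y,\qquad \partial_tQ_y=-(\partial_x+x)p_y .
\end{equation}
Let $\partial^\alpha$ be a derivative in $(x,t)$ of positive order, and let
$R,\eta>0$. Uniformly in $y$:
\begin{itemize}
\item[(a)] $\partial^\alpha Q_y$ is bounded on $\{|x|\le R,\ t\ge\eta\}$;
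\item[(b)] $\partial^\alpha Q_y$ is bounded on
$\{|x|\le R,\ |x-e^{-t}y|\ge\eta\}$, and tends to $0$ uniformly there as
$t\to0^+$;
\item[(c)] $|\partial^\alpha Q_y|\le Ce^{-x^2/32}$ for $x\le-2L$, $y\ge-L$ and
$t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We compute $\partial_xz=r$, $\partial_tz=xr-zr^2$ and $r'=r-r^3$. This gives
\eqref{free}, and it shows that $\partial^\alpha Q_y$ is $e^{-z^2/2}$ times a
polynomial in $(x,r,z)$ that depends only on $\alpha$. Hence, for some $k$,
\[
|\partial^\alpha Q_y|\le C(1+|x|)^kr^ke^{-z^2/4}.
\]
Now use $r\le r(\eta)$ for (a), $|z|\ge\eta r$ for (b), and $|z|\ge r|x|/2$ with
$r\ge1$ for (c).
\end{proof}

\section{Renewal Approach}\label{sec:renewal}

\subsection{Classical Solutions}

We begin with the firing count. Put $q(t)=Q_\nu(1,t)$ for $t>0$ and $q(t)=0$ for
$t\le0$.

\begin{proposition}\label{prop:renewal}
There is a probability measure $\rho$ on $(0,\infty)$, independent of $\nu$, such
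that
\begin{equation}\label{msol}
m=2q*U_\rho .
\end{equation}
Consequently $m\in C^\infty_+$, and $m^{(j)}$ is bounded on $[0,T]$ by a constant
that depends only on $j$, $\ep$ and $T$.
\end{proposition}

\begin{proof}
Take $\varphi=\ind_{\{1\}}+2\cdot\ind_{(1,\infty)}$, so that $\varphi(X_t)=0$, and
put $K(t)=P_t\varphi(1)-P_t\varphi(0)$. Then $K(0)=1$, and for $t>0$,
\[
K(t)=2Q_1(1,t)-2Q_0(1,t)
=\sqrt{\frac2\pi}\int_{\sqrt{\tanh(t/2)}}^{\,r(t)}e^{-w^2/2}\,dw .
\]
As $t$ runs from $0$ to $\infty$, the interval of integration shrinks
continuously from $(0,\infty)$ to the point $1$. So $K$ decreases continuously
from $1$ to $0$, and $K(t)=\rho((t,\infty))$ for a probability measure $\rho$ on
$(0,\infty)$. By \eqref{duhamel} and Fubini's theorem,
\[
2q(t)=\int_{[0,t]}K(t-s)\,dm(s)=m(t)-(m*\rho)(t),
\]
and \eqref{inverse} gives \eqref{msol}.

For $y\le1-\ep$ we have $1-e^{-t}y\ge\ep$. Hence $q(0^+)=0$, and by Lemma
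\ref{lem:gauss}(b) each derivative of $q$ tends to $0$ as $t\to0^+$ and is
bounded in terms of its order and $\ep$ alone. Thus $q\in C^\infty_+$, and
\eqref{smooth} gives the remaining claims.
\end{proof}

From now on $N=m'\in C^\infty_+$. Put $D=Q_0-Q_1$. By \eqref{duhamel} and
Fubini's theorem, for $t>0$ the density and the upper tail of $X_t$ on $\R$ are
\begin{align}
f(x,t)&=p_\nu(x,t)+u(x,t),\qquad
u(x,t):=\int_0^\infty(p_0-p_1)(x,s)\,N(t-s)\,ds,\label{f}\\
S(x,t)&:=\prob(X_t>x)=Q_\nu(x,t)+\int_0^\infty D(x,s)\,N(t-s)\,ds.\label{S}
\end{align}
The integrands vanish for $s\ge t$. The function $u$ is defined for all real $t$
and is $0$ for $t\le0$.

\begin{proposition}\label{prop:flux}
The function $u$ is continuous on $\R^2$ and $C^\infty$ on $I\times\R$. The
functions $f$, $f_t$ and $S_t$ are continuous on $\R\times(0,\infty)$. On
$I\times(0,\infty)$, $f$ is $C^\infty$ and
\begin{equation}\label{flux}
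f_x+xf=-S_t-N(t)\ind_{(0,1)}(x).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gauss}(a), $p_\nu$ and $Q_\nu$ are smooth for $t>0$. In the two
integrals, let all $t$-derivatives fall on $N$. Since $|p_0-p_1|\le r(s)$ and
$|D|\le1$, dominated convergence shows that both integrals and all their
$t$-derivatives are continuous on $\R^2$. For $x$ in a compact subset of $I$,
every $x$-derivative of $D$ is bounded, by Lemma \ref{lem:gauss}(b) for small $s$
and by (a) for the other $s$. So both integrals are smooth on $I\times\R$ and may
be differentiated under the integral sign there.

For $x\in I$ we have $D(x,0^+)=\ind_{\{x<0\}}-\ind_{\{x<1\}}=-\ind_{(0,1)}(x)$.
By \eqref{free} and an integration by parts in $s$,
\begin{align*}
(\partial_x+x)u&=-\int_0^\infty\partial_sD(x,s)\,N(t-s)\,ds\\
&=-N(t)\ind_{(0,1)}(x)-\int_0^\infty D(x,s)\,N'(t-s)\,ds .
\end{align*}
Adding $(\partial_x+x)p_\nu=-\partial_tQ_\nu$ and comparing with \eqref{S} gives
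\eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:flux} contains (ii), (iii) and $f(0^-,t)=f(0^+,t)$. Since
$X_t<1$, both $S$ and the continuous density $f$ vanish for $x\ge1$. Thus
$f(1,t)=S_t(1,t)=0$. As $f$ and $S_t$ are continuous, we may let $x\to1^-$ and
$x\to0^\pm$ in \eqref{flux}:
\[
f_x(1^-,t)=-N(t),\qquad f_x(0^-,t)=-S_t(0,t),\qquad f_x(0^+,t)=-S_t(0,t)-N(t).
\]
This proves the first equality in (i), statement (iv) and the jump condition.
Differentiating \eqref{flux} in $x\in I$ and using $S_x=-f$ gives
$f_{xx}+(xf)_x=f_t$.

Lemma \ref{lem:gauss}(c) and \eqref{f} give (v), in the form
\begin{equation}\label{tail}
|f(x,t)|+|f_x(x,t)|\le C\,(1+m(t))\,e^{-x^2/32},\qquad x\le-2L,\ t>0 .
\end{equation}
The limit in (vi) says that $\E\varphi(X_t)\to\E\varphi(X_0)$, which holds by
right continuity of the paths.

Finally, \eqref{count} and \eqref{inverse} give $F_{T_1}=m-m*\mu$. By
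\eqref{smooth} and \eqref{count}, every $F_{T_n}$ is therefore in $C^\infty_+$,
and $N=F_{T_1}'*U_\mu=\sum_{n\ge1}F_{T_n}'$.
\end{proof}

The other two results are read off from \eqref{msol} and \eqref{f}. Below, $Z$ is
a standard normal variable.

\begin{proof}[Proof of Corollary \ref{cor:y}]
By Proposition \ref{prop:renewal}, $m$ and each of its derivatives are bounded on
$[0,T]$ uniformly in $y\le1-\ep$. Hence the derivatives of $u$ are locally
bounded on $I\times\R$, uniformly in $y$. Moreover, for $t,t'\le T$ and
$x,x'\in\R$,
\[
|u(x,t)-u(x',t')|\le C|t-t'|
+C\int_0^T\big|(p_0-p_1)(x,s)-(p_0-p_1)(x',s)\big|\,ds .
\]
The right side does not depend on $y$ and tends to $0$ as $(x',t')\to(x,t)$.
Together with Lemma \ref{lem:gauss}(a) for $p_y$, this proves all the
equicontinuity claims.

For $y\in[-L,1-\ep]$, uniformity in (v) follows from \eqref{tail}. For (vi),
extend $\varphi$ by zero. By \eqref{duhamel},
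\begin{equation}\label{early}
|\E\varphi(X_t)-P_t\varphi(y)|\le2\|\varphi\|_\infty\,m(t)\le Ct,
\qquad t\le1,\ y\le1-\ep,
\end{equation}
and $P_t\varphi(y)=\E\varphi(e^{-t}y+Z/r)\to\varphi(y)$ uniformly on compact
subsets of $(-\infty,1)$.

It remains to give the counterexamples on the half line. For (v), fix $t$, take
$y=e^t(x-1/r)$ and let $x\to-\infty$. Then $z=1$, so $\partial_xp_y(x,t)$ is a
nonzero constant, whereas $u_x\to0$ uniformly in $y$ by Lemma \ref{lem:gauss}(c).
For (vi), take $\varphi=\cos$, $y_j=-2\pi j$ and $e^{-t_j}=1-1/(2j)$. Then
$t_j\to0$ and $\varphi(y_j)=1$, but $P_{t_j}\varphi(y_j)\to-1$. By \eqref{early},
also $\int\varphi(x)f^{y_j}(x,t_j)\,dx\to-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
The functions $q$, $N=2q'*U_\rho$ and $f$ depend linearly on $\nu$, so
$f=\int f^y\,\nu(dy)$ by Fubini's theorem. The substitution $y=e^t(x-z/r)$ gives
\begin{equation}\label{mehler}
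p_\nu(x,t)=e^t\,\E\fin\big(e^t(x-Z/r)\big).
\end{equation}
Since $\fin\in C_c$, this tends to $\fin$ uniformly as $t\to0^+$. Also
$\|u(\cdot,t)\|_\infty\le C\int_0^tr(s)\,ds\to0$. As $f(\cdot,t)$ and $\fin$ are
probability densities,
\[
\|f(\cdot,t)-\fin\|_{L^2}^2\le2\,\|f(\cdot,t)-\fin\|_\infty\to0 .
\]

Suppose that $\fin\in C^2(I)$, and let $x_0\in I$. Since $u$ is smooth on
$I\times\R$, only $p_\nu$ needs attention near $(x_0,0)$. Write $\fin=g+h$, where
$g\in C^2_c$ and $h\in C_c$ vanishes near $x_0$. For $g$, differentiate
\eqref{mehler} twice under the expectation; the derivatives converge uniformly to
those of $g$. For $h$, they tend to $0$ uniformly near $x_0$, by Lemma
\ref{lem:gauss}(b). Conversely, if $f_x$ and $f_{xx}$ extend continuously, then
they converge locally uniformly on $I$ as $t\to0^+$, and so $\fin\in C^2(I)$.
\end{proof}

\subsection{Weak Solution}

We end by recovering Theorem 3 of \cite{LWZZ}, which uses the notion of weak
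solution from \cite{CCP}.

\begin{theorem}
Let $\nu$ have a density $\fin\in C_c(-\infty,1)$. If
$\phi\in C^\infty((-\infty,1]\times[0,T])$ and $\phi_{xx}$, $x\phi_x$ are bounded,
then
\begin{align*}
\int_0^T\!\!\int_{-\infty}^1(\phi_t-x\phi_x+\phi_{xx})f\,dx\,dt
&=\int_0^T\big(\phi(1,t)-\phi(0,t)\big)N(t)\,dt\\
&\quad+\int_{-\infty}^1\big(\phi(x,T)f(x,T)-\phi(x,0)\fin(x)\big)\,dx .
\end{align*}
If $\phi_tf$ is not integrable, the left side means the limit of the integrals
over $(-R,1)\times(0,T)$ as $R\to\infty$.
\end{theorem}

\begin{proof}
On $I\times(0,T]$ the equation gives
\[
(\phi f)_t=(\phi_t-x\phi_x+\phi_{xx})f+\big[\phi\,(f_x+xf)-\phi_xf\big]_x .
\]
Integrate over $\big((-R,0)\cup(0,1)\big)\times(\eta,T)$. By \eqref{pde}, the
boundary terms at $0$ and $1$ add up to
$\int_\eta^T(\phi(0,t)-\phi(1,t))N(t)\,dt$. Since $|\phi|+|\phi_x|\le C(1+|x|)$,
\eqref{tail} shows that the term at $-R$ is $O(R^2e^{-R^2/32})$, uniformly in
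$\eta$. Let $\eta\to0$, using Theorem \ref{thm:data}, and then let $R\to\infty$.
\end{proof}

\end{document}
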